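# Area conservation for minimal Lagrangian tori in $\mathbb{C}P^2$ from Green's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Mironov and Zuo proved that a deformation of minimal Lagrangian tori in $\mathbb{C}P^2$ that preserves the conformal type also preserves the area. We deduce this from the symmetry of the Laplacian. The proof uses no moving frames, no Tzitzéica equation and no variation formula, and it never differentiates the immersion with respect to the deformation parameter. It also gives an exact formula for the difference of the areas of any two conformally equivalent minimal Lagrangian surfaces.

## 1. Introduction

Give $\mathbb{C}P^2$ the Fubini–Study metric of holomorphic sectional curvature $4$. An immersed surface is *Lagrangian* if the Kähler form vanishes on it. It is *minimal* if its mean curvature vector $H$, the trace of the second fundamental form, vanishes. The parameter $t$ always ranges over an interval containing $0$.

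**Theorem 1** (Ma–Mironov–Zuo [1, Theorem 1]). *Let $\Sigma_t$ be a smooth deformation of a closed minimal Lagrangian torus $\Sigma_0$ in $\mathbb{C}P^2$ through minimal Lagrangian tori, preserving the conformal type. Then $\operatorname{Area}(\Sigma_t)=\operatorname{Area}(\Sigma_0)$.*

As in [1, §3], such a deformation is a smooth family of immersions $f_t:\mathbb{R}^2/\Lambda\to\mathbb{C}P^2$, with a fixed lattice $\Lambda$, whose induced metrics have the form $\rho_t\,(dx^2+dy^2)$. Section 2 proves the theorem in this setting. Section 3 removes the conformal hypothesis altogether, so nothing depends on this choice of parametrization.

### Previously known proofs

*The proof in [1]* lifts the tori to $S^5$, builds an $\mathrm{SU}(3)$ frame, and normalizes the Gauss–Codazzi equations to the Tzitzéica equation. The $t$-derivative of the frame involves eight unknown functions. The compatibility conditions give five elimination formulas and six differential equations. Two of these equations show that the $t$-derivative of the area form is exact.

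*The simplest earlier argument I know* is folklore and is not mentioned in [1]. It applies the first variation formula
$$\frac{d}{dt}\operatorname{Area}(f_t)=-\int\langle H,\partial_tf_t\rangle\,dA_t$$
(see [2]), or the analogous formula for the Dirichlet energy. That formula contains the whole theorem. To prove it, one computes the $t$-derivative of the integrand in terms of the velocity $\partial_tf_t$, interchanges covariant derivatives in time and space, and splits off a divergence.

### What is new

The proof given here makes no computation with the deformation. Its one geometric calculation takes place at one point of one surface. The rest is the symmetry of $\partial_x^2+\partial_y^2$ on periodic functions.

This is much shorter than the proof in [1]. In length it is comparable to a written-out proof of the first variation formula, and unlike that formula it is specific to the present geometry. The simplification over the variational argument is that the velocity field, and every step involving it, disappears. As a result, the proof also works when there is no velocity field:

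- It compares the areas of two surfaces that need not be joined by any deformation (Proposition 4).
- It shows that only the induced metrics need to vary smoothly. The immersions need not even be continuous in $t$ (Proposition 5).

I have not seen this proof or these two statements elsewhere.

The ingredients are classical. Lemma 2 is known (see Ros [3] and Urbano [4, proof of Theorem 3.3]) and is proved in full below. Pairing two eigenfunction equations and subtracting is the orthogonality argument of Sturm–Liouville theory. Montiel and Ros [5] compare conformal minimal immersions through their coordinate eigenfunctions in the case of the first eigenvalue. No assumption on the position of the eigenvalue is needed here.

The paper [1] also conjectures that the Clifford torus minimizes a certain energy among Lagrangian tori. That is a separate problem, settled by Wang, Xie and Zhao [6], whose functional $\mathcal W^-$ is twice this energy.

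## 2. Proof of Theorem 1

We use the standard description of $\mathbb{C}P^2$. For a unit column vector $z\in\mathbb{C}^3$, the tangent space at $[z]$ is the Hermitian complement $z^\perp$. The metric is the real part of the Hermitian product and the Kähler form is, up to sign, its imaginary part. The geodesic with unit initial velocity $e\in z^\perp$ is $\gamma_e(\tau)=[z\cos\tau+e\sin\tau]$.

Give the Hermitian $3\times3$ matrices the inner product $\langle X,Y\rangle=\frac32\operatorname{tr}(XY)$, and put
$$\Phi([z])=zz^*-\tfrac13I .$$
This matrix has eigenvalues $\frac23,-\frac13,-\frac13$, so $|\Phi|=1$. Our sign convention is $\Delta=\operatorname{div}\operatorname{grad}$.

**Lemma 2.** *If $f$ is a minimal Lagrangian immersion with induced metric $g$, then $F=\Phi\circ f$ satisfies $\Delta_gF=-6F$.*

*Proof.* Fix a point of the surface with image $[z]$, and let $e_1,e_2\in z^\perp$ be an orthonormal basis of its tangent plane. The Lagrangian condition says that $z,e_1,e_2$ is a unitary basis of $\mathbb{C}^3$. Hence $zz^*+e_1e_1^*+e_2e_2^*=I$. By the chain rule and $H=0$,
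$$\Delta_gF=d\Phi(H)+\sum_{j=1}^2(\Phi\circ\gamma_{e_j})''(0)=\sum_{j=1}^2 2\,(e_je_j^*-zz^*)=2I-6zz^*=-6F.\qquad\square$$

*Proof of Theorem 1.* By the lemma, $F_t=\Phi\circ f_t$ satisfies $(\partial_x^2+\partial_y^2)F_t=-6\rho_tF_t$. The operator $\partial_x^2+\partial_y^2$ is symmetric on $\mathbb{R}^2/\Lambda$, so for all $s$ and $t$,
$$\int_{\mathbb{R}^2/\Lambda}(\rho_t-\rho_s)\,\langle F_t,F_s\rangle\,dx\,dy=0.\tag{1}$$
Divide by $t-s$ and let $t\to s$. Since $\langle F_t,F_s\rangle\to1$ uniformly, we obtain
$$\frac{d}{ds}\operatorname{Area}(\Sigma_s)=\int_{\mathbb{R}^2/\Lambda}\partial_s\rho_s\,dx\,dy=0.\qquad\square$$

This completes the proof. The remaining sections are extensions.

## 3. Removing the conformal hypothesis

The next statement also follows from the first variation formula. We derive it from Lemma 2, again without using the velocity of the family.

**Theorem 3.** *Let $f_t:\Sigma\to\mathbb{C}P^2$ be any smooth family of minimal Lagrangian immersions of a closed surface. Then $A(t)=\operatorname{Area}(f_t)$ is constant.*

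*Proof.* Fix an interior parameter value $s$, and take all norms on $\Sigma$ in the metric induced by $f_s$. For maps $U$ from $\Sigma$ to the Hermitian matrices, put
$$Q(U)=\int_\Sigma\big(|dU|^2-6|U|^2\big)\,dA_s .$$
By Lemma 2 and integration by parts, $F_s$ lies in the kernel of the bilinear form associated with $Q$. Hence $Q(F_t)=Q(F_t-F_s)$.

We have $d\Phi(e)=ez^*+ze^*$, so $|d\Phi(e)|^2=3|e|^2$. If $a,b$ are the images under $df_t$ of an orthonormal basis of a tangent plane of $\Sigma$, then
$$|dF_t|^2=3\big(|a|^2+|b|^2\big)\ge 6\,|a\wedge b|=6\,\frac{dA_t}{dA_s}.$$
Since $|F_t|=1$, it follows that
$$6\big(A(t)-A(s)\big)\le Q(F_t)=Q(F_t-F_s)=O\big((t-s)^2\big).$$
Divide by $|t-s|$ and let $t\to s$ from each side. This gives $A'(s)=0$. $\square$

## 4. Two consequences of the identity

Let $(\Sigma,g_0)$ be a closed Riemannian surface. In dimension two, $\Delta_{\rho g_0}=\rho^{-1}\Delta_{g_0}$. So the derivation of (1) applies to any two minimal Lagrangian immersions $f,h$ of $\Sigma$ whose induced metrics are conformal to $g_0$. It gives
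$$\int_\Sigma\langle\Phi\circ f,\Phi\circ h\rangle\,(dA_f-dA_h)=0.\tag{2}$$

**Proposition 4.** *For such $f$ and $h$, let $\theta(p)\in[0,\pi/2]$ be the distance from $f(p)$ to $h(p)$, and let $\delta=\max\theta$. Then*
$$\operatorname{Area}(f)-\operatorname{Area}(h)=\frac32\int_\Sigma\sin^2\theta\,(dA_f-dA_h).$$
*In particular, $\operatorname{Area}(h)\ge\big(1-\frac32\sin^2\delta\big)\operatorname{Area}(f)$.*

*Proof.* For unit vectors $z,w$, the distance $\theta$ between $[z]$ and $[w]$ satisfies $\cos\theta=|z^*w|$. Therefore
$$\langle\Phi([z]),\Phi([w])\rangle=\tfrac32\big(|z^*w|^2-\tfrac13\big)=1-\tfrac32\sin^2\theta .$$
Substituting in (2) gives the formula. Its right-hand side is at most $\frac32\sin^2\delta\cdot\operatorname{Area}(f)$, which gives the inequality. $\square$

**Proposition 5.** *Let $g_t=\rho_tg_0$ be a smooth family of conformal metrics on a closed surface $\Sigma$. Suppose that each $g_t$ is induced by some minimal Lagrangian immersion $f_t:\Sigma\to\mathbb{C}P^2$, with no assumption on how $f_t$ depends on $t$. Then the area of $g_t$ is constant.*

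*Proof.* Fix $s$. The maps $F_t=\Phi\circ f_t$ satisfy $|F_t|=1$ and $|dF_t|_{g_0}^2=6\rho_t$, so they are uniformly Lipschitz for $t$ near $s$. By the Arzelà–Ascoli theorem, there are $t_k\to s$, with $t_k\neq s$, such that $F_{t_k}$ converges uniformly to a map $G$ with $|G|=1$.

Apply (2) to $f_{t_k}$ and $f_{t_l}$, and let $l\to\infty$:
$$\int_\Sigma(\rho_{t_k}-\rho_s)\,\langle F_{t_k},G\rangle\,dA_{g_0}=0.$$
Divide by $t_k-s$ and let $k\to\infty$. This gives $\int_\Sigma\partial_s\rho_s\,dA_{g_0}=0$. $\square$
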